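# Limit laws for the collisions, length and height of general dust-free Λ-coalescents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Known fluctuation theorems for the number of collisions, the collision spectrum and the length of a dust-free Λ-coalescent require Λ to have a special form near 0. We prove a theorem with no regularity assumption. Under a logarithmic moment condition at 1, these functionals and the tree height jointly have the same limit laws as explicit sums of independent Poisson variables. This holds for every diverging normalisation, which for collision counts must be at least of the order of the square root of the mean. We also prove the corresponding laws of large numbers. The results answer a question of Diehl and Kersting and settle three conjectures of Kersting and Wakolbinger.

## 1. Introduction

Let Λ be a finite nonzero measure on $[0,1]$. The number of blocks $N_t$ of the Λ-coalescent [17, 18] started from $n$ singletons jumps from $m$ to $j<m$ at rate
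$$q_{m,j}=\binom mk\int x^{k-2}(1-x)^{m-k}\,\Lambda(dx),\qquad k=m-j+1 .$$
Such a jump is a collision of $k$ blocks. Put
$$\lambda(m)=\sum_j q_{m,j},\qquad \mu(m)=\sum_j(m-j)q_{m,j},\qquad h(m)=\mu(m)/m .$$
The height $\tau_n$ is the hitting time of 1, and the length is $L_n=\int_0^{\tau_n}N_t\,dt$. The internal length $L_n^{\rm int}$ is the same integral with only non-singleton blocks counted. Let $X_{n,k}$ be the number of collisions of exactly $k$ blocks, and let $X_n=\sum_kX_{n,k}$. We use the conditions
$$\text{(D)}\quad\int x^{-1}\Lambda(dx)=\infty,\qquad\qquad\text{(L)}\quad\int|\log(1-x)|\,\Lambda(dx)<\infty .$$
Condition (D) says that there is no dust. Condition (L), which also appears in [13], concerns only a neighbourhood of 1.

### 1.1 Previous results

To my knowledge, the best results under (D) are the following.

*First order.* Diehl and Kersting [5] proved a law of large numbers for $L_n$ for all dust-free Λ. They proved one for $X_n$ when the coalescent comes down from infinity, that is, when $\sum1/\mu(m)<\infty$ [19], and left its scope open otherwise. For the height, the general result is $\tau_n=o_P(\log n)$ [14]. The Bolthausen–Sznitman case is treated in [10].

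*Fluctuations of collisions.* Gnedin and Yakubovich [9] proved a stable limit for $X_n$ when $\Lambda[0,x]=Ax^a+O(x^{a+\varsigma})$, with $0<a<1$ and $\varsigma$ large enough. The beta$(1,b)$ case is in [7]. Gnedin, Iksanov, Marynych and Möhle [8] found the limit of the spectrum $(X_{n,k})_k$ for beta measures, and suggested that it extends to the setting of [9].

*Fluctuations of length.* Beyond Kingman's case, these are known for certain beta measures [3, 6, 7, 11, 12]. Under power-law assumptions there are also results for part of the tree [4] and for $N_t$ at small times [16]. The problem for general Λ is noted as open in [1].

### 1.2 The main theorem

By a *functional* we mean a variable $Z_n$ of one of two kinds. Each comes with a rate $f$ and a jump reward $w$.

* A *count* is $Z_n=\sum_{k\ge r}X_{n,k}$ for fixed $r\ge2$. Here $w_{m,j}=\mathbf 1\{m-j+1\ge r\}$, and $f(m)$ is the rate of such collisions when there are $m\vee r$ blocks. We exclude the trivial case $f\equiv0$.
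* A *length* is $Z_n=\int_0^{\tau_n}f(N_t)\,dt$, where $f$ is positive and nondecreasing with $f(m+1)/f(m)=1+O(1/m)$. Here $w=0$.

Thus $X_n$, $L_n$ and $\tau_n$ are functionals, and $X_{n,k}$ is a difference of two. Define
$$F(n)=\sum_{m=2}^n\frac{f(m)}{\mu(m)},\qquad \eta_{m,j}=F(m)-F(j).$$
Let $P_{m,j}$, $1\le j<m$, be independent Poisson variables with means $q_{m,j}/\mu(m)$, and set
$$Y_n=\sum_{j<m\le n}(w_{m,j}-\eta_{m,j})P_{m,j},\qquad 
\mathcal V_n(b)=\sum_{j<m\le n}\frac{q_{m,j}}{\mu(m)}\Big(1\wedge\frac{\eta_{m,j}^2}{b^2}\Big).$$
For the centring, let $s(m)=\sum_{1\le i<m}1/i$ and $D_{m,j}=s(m)-s(j)$, and put
$$H(m)=\sum_jq_{m,j}D_{m,j},\qquad H_b(m)=\sum_jq_{m,j}\Big(D_{m,j}\wedge\frac{bH(m)}{f(m)}\Big),$$
$$c_n(b)=\sum_{m=2}^n\frac{f(m)}{(m-1)H_b(m)},\qquad d_n(b)=\sum_{j<m\le n}\frac{q_{m,j}}{\mu(m)}\big(w_{m,j}-\eta_{m,j}\wedge b\big).$$

**Theorem 1.** *Assume (D) and (L). Let $Z_n$ be a functional and let $b_n\to\infty$. If $Z_n$ is a count, assume also that $F(n)=O(b_n^2)$. Along any subsequence, the following are equivalent:*

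(a) *$Z_n/b_n$ is tight after suitable centring;*

(b) *$Y_n/b_n$ is tight after suitable centring;*

(c) $\lim_{K\to\infty}\limsup_n\mathcal V_n(Kb_n)=0$.

*When they hold, the sequences*
$$\hat Z_n=\frac{Z_n-c_n(b_n)}{b_n},\qquad \hat Y_n=\frac{Y_n-d_n(b_n)}{b_n}$$
*are tight, and the difference of their characteristic functions tends to 0. This holds jointly for finitely many functionals, each with its own $b_n$, when the variables $Y_n$ are built from the same $P_{m,j}$.*

So $Z_n$ and $Y_n$ have the same limit laws on these scales. Every such limit is infinitely divisible with no positive jumps. Since $Y_n$ has an explicit Lévy measure, the classical criterion for convergence of infinitely divisible laws gives necessary and sufficient conditions on Λ for convergence to any given law.

The theorem does not treat bounded $b_n$, or counts on scales below $\sqrt{F(n)}$. For $X_n$, the second restriction loses nothing unless collision sizes become deterministic along a subsequence, as in Kingman's coalescent (see the end of Section 5).

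### 1.3 Further results

Write $A_n\overset1\sim a_n$ if $A_n/a_n\to1$ in $L^1$.

**Theorem 2.** *Assume (D) and (L). Then $Z_n\overset1\sim F(n)$ for every functional with $F(n)\to\infty$. Moreover,*
$$X_n\overset1\sim\sum_{m=2}^n\frac{\lambda(m)}{\mu(m)},\qquad L_n^{\rm int}\overset1\sim G_n:=\sum_{m=2}^n\Big(\frac m{\mu(m)}-\frac n{\mu(n)}\Big),$$
*and, whenever the respective sum diverges,*
$$\tau_n\overset1\sim\sum_{m=2}^n\frac1{\mu(m)},\qquad X_{n,k}\overset1\sim\sum_{m=k}^n\frac{q_{m,m-k+1}}{\mu(m)} .$$

*Condition (L) is sharp in the following sense. Every finite measure on $[1/2,1]$ violating (L) extends to a dust-free Λ with $\sum1/\mu(m)=\infty$ for which the ratios for $X_n$, $L_n^{\rm int}$ and $\tau_n$ tend to 0 in probability along a subsequence.*

This answers the question in [5]. Kersting and Wakolbinger [15, §2.2] conjectured the formula for $L_n^{\rm int}$ for all dust-free Λ. Their conjecture is therefore true under (L) and false without it.

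**Theorem 3.** *Assume (D), but not necessarily (L). Suppose that $\Lambda\{0\}=0$ and that $\bar\nu(x)=\int_{(x,1]}y^{-2}\Lambda(dy)$ is regularly varying at 0 with index $-\alpha$, where $1\le\alpha<2$. Choose $x_n\to0$ with $\bar\nu(x_n)\sim h(n)$. Let $\mathcal S$ be a stable Lévy process with Lévy measure $\alpha y^{-1-\alpha}dy$ on $(0,\infty)$, of mean zero if $\alpha>1$.*

*Consider finitely many functionals for which $f/\mu$ is regularly varying, each with its own index $\rho>-1/\alpha$. Then, jointly and for suitable constants $a_n$,*
$$\frac{Z_n-a_n}{b_n}\Rightarrow-\int_0^1t^\rho\,d\mathcal S_t,\qquad b_n=\frac{x_nf(n)}{h(n)} .$$
*For $\alpha>1$ one can take $a_n=F(n)$.*

By [5, Lemma 2], $\lambda$ and $\mu$ are here regularly varying with index $\alpha$, and
$$\frac{q_{m,m-k+1}}{\lambda(m)}\to p_k=\frac{\alpha\,\Gamma(k-\alpha)}{\Gamma(2-\alpha)\,k!}.$$
Counts therefore have $\rho=0$. On the scale $x_n\lambda(n)/h(n)$, the centred vector $(X_n,X_{n,2},X_{n,3},\dots)$ converges to $-(1,p_2,p_3,\dots)\mathcal S_1$. This covers the extension suggested in [8], with no remainder condition.

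For $L_n$ we have $\rho=1-\alpha$. Hence, for $1<\alpha<(1+\sqrt5)/2$,
$$\frac{L_n-\sum_{m=2}^nm/\mu(m)}{nx_n/h(n)}\Rightarrow-(1+\alpha-\alpha^2)^{-1/\alpha}\,\mathcal S_1 .$$
This is the total length conjecture of [15, §2.3], in different notation.

**Theorem 4.** *Assume (D) and $\sigma^2:=\int x^{-2}\log^2(1-x)\,\Lambda(dx)<\infty$, where the integrand is 1 at $x=0$. Put*
$$a_n=\sum_{m=2}^n\frac1{(m-1)H(m)},\qquad v_n=\sum_{m=2}^n\frac{(m-1)^2}{\mu(m)^3}.$$
*If $v_n$ is bounded, then $\tau_n-a_n$ is tight. Otherwise $(\tau_n-a_n)/(\sigma\sqrt{v_n})$ converges to the standard normal law.*

For example, take $\Lambda(dx)=(1+\log\frac1x)^{-\gamma}dx$ with $0<\gamma<1$. Then $h(m)\sim(\log m)^{1-\gamma}/(1-\gamma)$, so Theorem 2 gives $\tau_n\overset1\sim\frac{1-\gamma}\gamma(\log n)^\gamma$. This order was conjectured in [14, §1]. By Theorem 4, the fluctuations are bounded for $\gamma<2/3$, and are unbounded and Gaussian for $\gamma\ge2/3$.

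**Method.** The approximation by $F$ is from [5], and a martingale linearisation was proposed heuristically in [15]. The logarithmic scale was used for coalescents with dust in [13, 14, 17]. The new ingredient is a monotonicity property of truncated drifts on the harmonic scale $s$. It bounds the variation of a test function adapted to $b_n$, and that bound replaces regular variation.

## 2. Notation and rates

Constants $C,c>0$ may depend on Λ, on the functionals and on constants in the hypotheses, but not on $m$ or $n$. For an array $\psi=(\psi_{m,j})$, let $\Sigma\psi$ be its sum over the jumps $m\to j$ of $N$. Write
$$Q\psi(m)=Q_m\psi=\sum_jq_{m,j}\psi_{m,j},\qquad I(\phi)=\int_0^{\tau_n}\phi(N_t)\,dt,\qquad I^*(\phi)=\sum_{m=2}^n\frac{\phi(m)}{\mu(m)} .$$
Inside $Q_m$ we identify events with their indicators. The variable $\mathcal M(\psi)=\Sigma\psi-I(Q\psi)$ is the terminal value of a centred martingale, and $E\mathcal M(\psi)^2=EI(Q\psi^2)$. Every functional satisfies
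$$Z_n=I(f)+\mathcal M(w)+O_{L^1}(1),\qquad F(n)=I^*(f)=\Sigma\eta. \tag{1}$$
The error comes only from the time spent below $r$.

Put $\Delta\phi(m)=\phi(m)-\phi(m-1)$, and $\phi[y]=\phi(m)$ for $s(m-1)<y\le s(m)$. Call a positive sequence $V$ *regular* if $|\log V(m+1)-\log V(m)|\le A/m$ for some constant $A$. If $V$ depends on $n$, we require this on $\{2,\dots,n\}$ with $A$ independent of $n$.

Given a transition $m+1\to j$, delete one of the $m+1$ blocks uniformly at random. The remaining blocks make the transition $m\to j-1$ with probability $(j-1)/(m+1)$, and $m\to j$ otherwise. Let $\psi^*$ be the value of $\psi$ at this random transition, with $\psi_{m,m}=0$. Consistency of the coalescent says that
$$Q_m\psi=Q_{m+1}(E\psi^*). \tag{2}$$

**Lemma 5.**

(a) *For $m\ge3$ we have $\Delta h(m)=\lambda(m)/(m(m-1))$. The sequences $\lambda,\mu,h,H,f$ are nondecreasing and regular. The sequences $\mu(m)/(m-1)$, $m(m-1)/\mu(m)$ and, for each $\delta>0$, $Q_m(D\wedge\delta)$ are nondecreasing.*

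(b) *We have $Q_m(m-j)^2\le Cm^2$ and $Q_m(D\wedge1)^2\le C$. For $y\ge0$,*
$$Q_m(D>y\vee1)\le\pi(y):=C\int\Big(1\wedge\frac{e^{-y}}{1-x}\Big)\Lambda(dx).$$

(c) *Under (D), $h\to\infty$. Under (L), $\int_0^\infty\pi<\infty$, $Q_m(D^2\wedge D)\le C$ and $h\le H\le h+C$.*

*Proof.* (a) Taking $\psi_{m,j}=m-j$ in (2) gives
$$(m+1)\mu(m)=m\mu(m+1)-\lambda(m+1).$$
Together with $\lambda(m)\le\mu(m)\le(m-1)\lambda(m)$, this gives all the claims about $h$ and $\mu$. Taking $\psi=w$ gives $0\le f(m+1)-f(m)\le rf(m+1)/(m+1)$ for counts and $m\ge r$. This includes $f=\lambda$.

For $D=D_{m+1,j}$ we have
$$ED^*=D-\frac1m+\frac{\mathbf 1\{j\ge2\}}{m+1}\in\Big[\Big(1-\frac1m\Big)D,\ D\Big].$$
Now (2) gives the claims about $H$, and Jensen's inequality gives the claim about $D\wedge\delta$.

(b) With $k=m-j+1$ and $\xi_x=1+\mathrm{Bin}(m-2,1-x)$,
$$q_{m,j}\frac{k(k-1)}{m(m-1)}=\int P(\xi_x=j)\,\Lambda(dx). \tag{3}$$
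Since $D\wedge1\le2(m-j)/m$, the first two bounds follow. The third follows from (3) and Markov's inequality, because $e^D\le e(m-1)/j$ and $E[(m-1)/\xi_x]\le1/(1-x)$.

(c) We have $h(m)\to\int x^{-1}\Lambda(dx)$ by [5, Lemma 1]. Integrability of $\pi$ follows from Fubini's theorem, and with (b) it bounds $Q_m(D^2\wedge D)$. Finally, $0\le D-(m-j)/m\le C(D^2\wedge D)$. ∎

**Lemma 6.** *Let $z_{m,j}$ be a positive multiple of $w_{m,j}$, or of $\sum_{i=j+1}^ma(i)$ with $a$ regular, possibly truncated at a constant. Then, at each transition $m+1\to j$,*
$$z^*\le Cz,\qquad E|z^*-z|\le Cz/m,$$
*uniformly in the multiple and the truncation level. Consequently, if $z$ is a vector of such arrays, $\Psi(0)=0$ and $|\Psi(u)-\Psi(v)|\le C(|u|+|v|)|u-v|$, then*
$$|Q_{m+1}\Psi(z)-Q_m\Psi(z)|\le\frac Cm\,Q_{m+1}|z|^2 .$$

*Proof.* Let $k=m+2-j$. We have $w^*\le w$, and the two differ only if $k=r$ and a merging block is deleted. This has probability $r/(m+1)$.

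For $z=\sum_{i=j+1}^{m+1}a(i)$, the difference $z^*-z$ equals $-a(m+1)$ with probability $k/(m+1)$, and $a(j)-a(m+1)$ with probability $(j-1)/(m+1)$. Regularity gives $ka(m+1)\le Cz$ and, for $j\ge2$, $|a(j)-a(m+1)|\le Cz/j$. Both bounds follow. They survive truncation because
$$|x\wedge K-y\wedge K|\le(y\wedge K)\,|x-y|/y\qquad(x\ge0,\ y>0). \tag{4}$$
The last claim follows from (2). ∎

The lemma applies to $\eta$ and to $D$. In particular, $U_b=Q(1\wedge\eta^2/b^2)$ is regular, uniformly in $b\ge1$. For large $m$ this is the lemma, and for each fixed $m$ we have $U_b(m)\asymp b^{-2}$. Note that $I^*(U_b)=\mathcal V_n(b)$.

## 3. Occupation times

**Lemma 7.** *Let $V$ be regular and $2\le n'\le n$.*

(a) *For every Λ and $y>0$,*
$$EI(\mathbf 1\{y-1<s\le y\})\le C/h[y],\qquad EI(V\mathbf 1_{\le n'})\le CI^*(V\mathbf 1_{\le n'}).$$

(b) *Assume (D) and (L). Suppose $|\phi|\le AV$ and $|\phi(m+1)-\phi(m)|\le AV(m)/m$. For each $\varepsilon>0$,*
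$$E|I(\phi\mathbf 1_{\le n'})-I^*(\phi\mathbf 1_{\le n'})|\le\varepsilon I^*(V\mathbf 1_{\le n'})+C_\varepsilon V(2),$$
*where $C_\varepsilon$ depends on $\phi$ and $V$ only through $A$ and the regularity constant.*

(c) *Under (L), the expected number of jumps with $D>1$ and $j<i\le m$ is at most $C/H(i)$.*

*Proof.* (a) The sum of $D\wedge1$ over the jumps starting in $\{y-1<s\le y\}$ is at most 2. On that set its rate is $Q_m(D\wedge1)\ge h(m)\ge ch[y]$. This proves the first bound. Summing over $y=s(n'),s(n')-1,\dots$ and using regularity gives the second.

(c) If $l\le s(m)-s(i)<l+1$, such a jump has $D>l\vee1$. By (a), the expected number is at most $C\sum_{l\ge0}\pi(l)/H(i)$.

(b) Let $\varphi:\mathbb R\to[0,1]$ be Lipschitz with support in $[y-3,y]$. Put $\psi_{m,j}=\int_{s(j)}^{s(m)}\varphi$, so that $\Sigma\psi=\int_0^{s(n)}\varphi$. Consider
$$Q_m\big(|\psi-\varphi(s(m))D|+\psi^2\big).$$
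This vanishes for $s(m)\le y-3$. It is at most $C_\varphi Q_m(D^2\wedge D)\le C'_\varphi$ for $y-3<s(m)\le y+1$, and at most $C\pi(s(m)-y)$ for $s(m)>y+1$. By (a) and $\Sigma\psi=I(Q\psi)+\mathcal M(\psi)$,
$$E\Big|I(H\varphi(s))-\int_0^{s(n)}\varphi\Big|\le C''_\varphi H[y]^{-1/2},$$
where the constant depends on $\varphi$ only through its Lipschitz constant.

Let $T\subset(0,s(n)]$ be an interval of length at most 1 with right endpoint $y$. Sandwich $\mathbf 1_T$ between Lipschitz functions, and use $H(m)/\mu(m)\sim1/(m-1)=\Delta s(m)$. This gives
$$E|I(H\mathbf 1_{s\in T})-I^*(H\mathbf 1_{s\in T})|\le\kappa(y),$$
where $\kappa(y)\to0$ as $y\to\infty$, uniformly in $n$ and $T$.

Now cut $(0,s(n')]$, starting from the top, into intervals of length $\ell<1$. On each of them, $\phi/H$ differs by at most $C\ell V/H$ from a constant of modulus at most $CV/H$. By (a) and the last display, for large $y_0$ the intervals above $y_0$ contribute at most
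$$C\Big(\ell+\ell^{-1}\sup_{y\ge y_0}\kappa(y)\Big)I^*(V\mathbf 1_{\le n'}).$$
The finitely many remaining states contribute at most $C_{y_0}V(2)$. Choose $\ell$ small and then $y_0$ large. ∎

## 4. Linearisation

**Proposition 8.** *Assume (D) and (L). Let $b=b_n\to\infty$ and $\mathcal V_n(b)=O(1)$. Then*
$$Z_n-c_n(b)=\mathcal M(w-\eta\wedge b)-\Sigma(\eta-b)^++o_P\big(b+\Sigma(\eta-b)^+\big).$$

*Proof.* Throughout, $n$ is large and $2\le m\le n$. Put
$$g=\frac fH,\qquad g_b=\frac f{H_b},\qquad \eta^b_{m,j}=\sum_{i=j+1}^m\frac{g_b(i)}{i-1}=\int_0^{D}g_b[s(m)-y]\,dy .$$
Then $c_n(b)=\Sigma\eta^b$. Lemma 7(a) gives
$$E\Sigma(1\wedge\eta^2/b^2)=EI(U_b)=O(1). \tag{5}$$

**Step 1: truncation barely changes the drift.** Regularity of $U_b$ gives $U_b(m)/h(m)\le CI^*(U_b)\le C$. On $\{D\le1\}$ we have $\eta\asymp g(m)D$, so $Q_m(b/g<D\le1)\le CH(m)$. Hence, for $0<\varepsilon\le1$,
$$H(m)-H_b(m)=Q_m(D-b/g)^+\le C\varepsilon H(m)+Q_m(D\mathbf 1_{D>\varepsilon})\le C\varepsilon H(m)+C/\varepsilon .$$
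Thus $0\le H-H_b\le C\sqrt H$. For fixed $m$, eventually $H_b(m)=H(m)$. Therefore $H_b/H\to1$ uniformly in $m\le n$, and we may assume that
$$g\le g_b\le2g.$$
In particular $\eta^b\asymp\eta$. Moreover, $H_b$ and hence $g_b$ are regular. This follows from Lemma 6 for $D\wedge\delta$, the regularity of $b/g$, and the inequality $D\wedge\delta'\le(\delta'/\delta)(D\wedge\delta)$ for $\delta'\ge\delta$.

**Step 2: a variation bound.** Set $g_b(1)=0$ and
$$W(a)=\sum_{i=2}^n\frac{|\Delta(g_b\wedge a)(i)|}{\sqrt{H(i)}},\qquad a>0 .$$
We claim that
$$W(a)\le a\,\omega(a), \tag{6}$$
where $\omega$ is bounded, does not depend on $n$, and tends to 0 at infinity.

The weights $H^{-1/2}$ are nonincreasing. Summation by parts therefore shows that the sum without absolute values is nonnegative. So $W(a)$ is at most twice the contribution of the positive increments.

By Lemma 5(a), the sequence
$$f(m)H_b(m)=Q_m\big(f(m)D\wedge bH(m)\big)$$
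is nondecreasing. Since $g_b=f^2/(fH_b)$, for $i\ge3$ we obtain
$$\frac{g_b(i)}{g_b(i-1)}\le\Big(\frac{f(i)}{f(i-1)}\Big)^2,\qquad\text{so}\qquad \Delta g_b(i)\le C\,\frac{\Delta f(i)}{H(i)} .$$
A positive increment of $g_b\wedge a$ at $i$ requires $g_b(i-1)<a$, and hence $H(i)\ge cf(i)/a$. Separating the terms with $i\le M$, for any fixed $M\ge2$, we get
$$W(a)\le C_M(a\wedge1)+C\int_0^\infty\frac{du}{(H(M)\vee(u/a))^{3/2}}\le C_M(a\wedge1)+\frac{Ca}{\sqrt{H(M)}} .$$
Since $H(M)\to\infty$, this proves (6).

**Step 3: the linearisation error.** Let $\beta=\beta(m)=bH(m)/H_b(m)\in[b,2b]$. By construction,
$$Q_m\big(g_b(m)D\wedge\beta\big)=f(m). \tag{7}$$
Put $e_{m,j}=|g_b(m)D\wedge\beta-\eta^b\wedge\beta|$. We show that $E\Sigma e=o(b)$. Fix $K\ge1$ and divide the jumps into four classes.

*(i) $D\le1$ and $g(m)>Kb$.* Regularity gives $e\le Cg(m)D^2$, and $e=0$ if $g(m)D\ge Cb$. Thus $e\le C(b/K)(1\wedge\eta^2/b^2)$. By (5), this class contributes at most $Cb/K$.

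*(ii) $D\le1$ and $g(m)\le Kb$.* Here $g_b(i)\le a:=CKb$ for $j<i\le m$, so
$$e\le D\sum_{j<i\le m}|\Delta(g_b\wedge a)(i)| .$$
For each $i$, exactly one jump has $j<i\le m$. Let $D^{(i)}$ be its value of $D$. If $D^{(i)}\le1$, that jump starts in $\{s(i)\le s\le s(i)+1\}$. Lemmas 5(b) and 7(a) give
$$E[(D^{(i)})^2;D^{(i)}\le1]\le C/H(i).$$
By Cauchy–Schwarz and (6), the class contributes at most $CW(a)=o(b)$.

*(iii) $D>1$ and $H(j+1)\ge H(m)/2$.* Put $a_y=8b/(y\vee1)$. We claim that
$$e\le\int_0^D\big|g_b(m)\wedge a_y-g_b[s(m)-y]\wedge a_y\big|\,dy. \tag{8}$$
On the range of integration, $a_y\ge8b/D$.

If $g_b(m)D<\beta$, then $g_b(i)\le2f(i)/H(i)\le4g(m)\le8b/D$ for $j<i\le m$. The truncations in (8) are then inactive, and (8) is clear.

If $g_b(m)D\ge\beta$, then
$$e=\beta-\eta^b\wedge\beta\le\int_0^D\Big(g_b(m)\wedge\frac\beta D-g_b[s(m)-y]\wedge\frac\beta D\Big)dy .$$
This gives (8), because $|u\wedge a-v\wedge a|$ is nondecreasing in $a$.

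The integrand in (8) is at most the sum of $|\Delta(g_b\wedge a_y)(i)|$ over those $i$ with $s(i)\le s(m)\le s(i)+y$. For given $i$ and $y$, the mean time spent in these states $m$ is at most $C(y+1)/H(i)$. Jumps with $D>y\vee1$ have rate at most $\pi(y)$. Since $H\ge c\sqrt H$, the class contributes at most
$$C\int_0^\infty\pi(y)(y+1)W(a_y)\,dy\le Cb\int_0^\infty\pi(y)\,\omega(a_y)\,dy=o(b),$$
by dominated convergence.

*(iv) $D>1$ and $H(j+1)<H(m)/2$.* Choose the integer $p$ with $H(m)/2<2^p\le H(m)$. Then $i_p=\min\{i:H(i)\ge2^p\}$ satisfies $j<i_p\le m$. Summing Lemma 7(c) over $p$, the expected number of these jumps with $m>M$ is at most $C/H(M)$. Each has $e\le2b$. Jumps with $m\le M$ contribute at most $C_M$. Since $M$ is arbitrary, the class contributes $o(b)$.

Letting $K\to\infty$ proves $EI(Qe)=E\Sigma e=o(b)$.

**Step 4: conclusion.** By Step 1,
$$0\le\eta^b\wedge\beta-\eta^b\wedge b\le(\beta-b)\mathbf 1\{\eta^b>b\}\le o(b)\,(1\wedge\eta^2/b^2).$$
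Together with (5), (7) and Step 3, this yields $I(f)=I(Q(\eta^b\wedge b))+o_P(b)$. By (1) and $c_n(b)=\Sigma\eta^b$,
$$Z_n-c_n(b)=\mathcal M(w-\eta^b\wedge b)-\Sigma(\eta^b-b)^++o_P(b).$$

It remains to replace $\eta^b$ by $\eta$. By Step 1, $\mu(i)/((i-1)H_b(i))\to1$ as $i\to\infty$, uniformly in $n\ge i$. So for each $\varepsilon>0$ there is $M$ with
$$|\eta^b-\eta|\le\varepsilon\eta+C_M\mathbf 1\{j<M\}.$$
At most $M$ jumps have $j<M$. Hence (4) and (5) give
$$E\mathcal M(\eta^b\wedge b-\eta\wedge b)^2\le C\varepsilon^2b^2+C_M' .$$
The terms $(\eta^b-b)^+$ and $(\eta-b)^+$ both vanish unless $\eta>cb$, and by (5) there are $O_P(1)$ such jumps. Their sums therefore differ by at most $\varepsilon\big(\Sigma(\eta-b)^++O_P(b)\big)+C_M'$. Let $\varepsilon\to0$. ∎

## 5. Proof of Theorem 1

Take finitely many functionals, each with a scale $b\to\infty$ such that $\mathcal V_n(b)=O(1)$ and, for counts, $F(n)=O(b^2)$. Let $z$ be the vector of all the arrays $w/b$ and $\eta/b$, each truncated at a fixed level $K\ge1$.

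**Proposition 9.** *Assume (D) and (L). Let $\gamma,\gamma_0$ be real Lipschitz functions that vanish at 0 and coincide near 0. Then*
$$\Sigma\gamma(z)-I(Q\gamma_0(z))\qquad\text{and}\qquad\sum_{j<m\le n}\gamma(z_{m,j})P_{m,j}-I^*(Q\gamma_0(z))$$
*have characteristic functions whose difference tends to 0.*

*Proof.* By scaling $\gamma$ and $\gamma_0$, it suffices to evaluate the characteristic functions at 1. Put $\Psi=e^{i\gamma}-1-i\gamma_0$, $\phi=Q\Psi(z)$ and $V=Q|z|^2$. The second characteristic function equals $e^{I^*(\phi)}$.

By Lemma 6, $V$ is regular (as for $U_b$), and $\phi$ satisfies the hypotheses of Lemma 7(b). Also $I^*(V)=O(1)$ and $V(2)\to0$. Hence
$$I(\phi)-I^*(\phi)\to0,\qquad I(V)-I^*(V)\to0\qquad\text{in }L^1 .$$
Let $R_t$ be the first variable in the statement, computed up to time $t\le\tau_n$. Then $\exp\big(iR_t-\int_0^t\phi(N_u)du\big)$ is a martingale of mean 1. Stop it when $\int_0^tV(N_u)du$ reaches $1+\sup_nI^*(V)$. The stopped martingales are uniformly bounded, and the probability of stopping before $\tau_n$ tends to 0. Therefore $1=e^{-I^*(\phi)}Ee^{iR_{\tau_n}}+o(1)$. ∎

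Call a sequence of variables *asymptotically constant* if it tends to 0 in probability after centring.

**(b) ⇔ (c).** The sum $\sum w_{m,j}P_{m,j}$ has variance $O(b_n^2)$, so we may replace $Y_n$ by $Y_n'=\sum\eta_{m,j}P_{m,j}$. Since $1-\sin x/x\asymp1\wedge x^2$,
$$-\int_0^1\log|Ee^{iuY_n'/B}|\,du\asymp\mathcal V_n(B).$$
So $Y_n'/B_n$ is asymptotically constant exactly when $\mathcal V_n(B_n)\to0$. Tightness after centring on the scale $b_n$ is equivalent to asymptotic constancy on every scale $B_n$ with $B_n/b_n\to\infty$. This gives the equivalence.

**(c) implies (a) and the approximation.** Since $\mathcal V_n(b)\le K^2\mathcal V_n(Kb)$, condition (c) gives $\mathcal V_n(b_n)=O(1)$. Apply Proposition 9 with $\gamma$ a linear combination of the arrays $w/b-(\eta/b)\wedge K$, and $\gamma_0$ the same combination of the arrays $w/b-(\eta/b)\wedge1$.

Both for the chain and for the Poisson array, the probability of a jump with $\eta>Kb$ is at most $C\mathcal V_n(Kb)$. For the chain this is Lemma 7(a), with $C$ independent of $K$. By (c), we may remove the truncation at $K$ by letting $K\to\infty$. The truncated variables have bounded second moments, so the same argument gives tightness of $\hat Y_n$ and of $\Sigma(\eta-b)^+/b$. Proposition 8 identifies the untruncated chain variable with $\hat Z_n+o_P(1)$. This proves the joint statement, and also (a).

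**(a) ⇒ (c).** Suppose that (a) holds and (c) fails. The function $\mathcal V_n$ is continuous and decreases to 0. So along a subsequence there are $B=B_n$ with $B_n/b_n\to\infty$ and $\mathcal V_n(B_n)=v$, for a fixed $v>0$. By (a), there are constants $r_n$ with
$$\frac{Z_n-c_n(B_n)}{B_n}-r_n\to0\quad\text{in probability}. \tag{9}$$
For $K\ge1$ let $T_{n,K}=\Sigma\big(1\wedge(\eta/B-K)^+\big)$. By Proposition 9 with $\gamma_0=0$, it has the same subsequential limits as its Poisson version, whose mean is at most $v$.

The Poisson version of $T_{n,1}$ vanishes with probability at least $e^{-v}$. Hence
$$\liminf_nP\big(\Sigma(\eta-B)^+<B\big)\ge e^{-v}.$$
Also $\mathcal M(w-\eta\wedge B)=O_P(B)$. Proposition 8 and (9) therefore force $r_n$ to be bounded. Using them again, $\Sigma(\eta-B)^+/B$ is tight.

It follows that $\lim_K\limsup_nP(T_{n,K}>0)=0$. Passing to the Poisson version,
$$\lim_K\limsup_nI^*\big(Q(\eta>(K+1)B)\big)=0 .$$
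Together with $\mathcal V_n(B_n)=v$, this is (c) for the scale $B_n$. The part already proved and (9) now show that $Y_n/B_n$ is asymptotically constant. This contradicts $\mathcal V_n(B_n)=v$. ∎

**Remark on small scales.** Take $Z_n=X_n$, and let $\zeta_m$ be the first decrement from $m$, so that $E\zeta_m=\mu(m)/\lambda(m)$. Suppose $\zeta_m/E\zeta_m$ does not tend to 1 in probability along any subsequence. Since $\lambda\to\infty$, Lemma 5(b) gives $\zeta_m/m\to0$ in probability. By regularity, $Q_m(|1-\eta|>\varepsilon)\ge\varepsilon\lambda(m)$ for some $\varepsilon>0$ and all large $m$. Hence $Y_n/\sqrt{F(n)}$ is not asymptotically constant along any subsequence. By Theorem 1, neither is $X_n/\sqrt{F(n)}$. In this case (a) itself forces $F(n)=O(b_n^2)$.

## 6. Proof of Theorem 2

**Functionals and spectrum.** The statement for $Z_n$ follows from (1), Lemma 7(b) with $\phi=V=f$, and $E\mathcal M(w)^2\le CF(n)$. For $X_n$ the sum diverges because $\lambda(m)/\mu(m)\ge1/m$.

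The ratio $q_{m,m-k+1}/\binom mk$ is nonincreasing in $m\ge k$. On $\{2,\dots,n\}$, the rate of $k$-collisions is therefore a nonnegative combination of the functions $\binom mk\mathbf 1\{m\le n'\}$, $k\le n'\le n$, with bounded total weight. Apply Lemma 7(b) to each with $V=\binom{m\vee k}k$, sum, and bound the martingale as before. This proves the statement for $X_{n,k}$.

**Internal length.** Put $\theta=1/h$ and $\theta(1)=0$. By summation by parts and Lemma 5(a),
$$G_n=\sum_{i=3}^n(i-2)\big(\theta(i-1)-\theta(i)\big),\qquad \theta(i-1)-\theta(i)=\frac{\lambda(i)\theta(i)}{i\,\mu(i-1)}. \tag{10}$$
Since $\theta\to0$ and $\theta(m)\ge c/m$, we have $G_n\to\infty$. Thus $G_n\sim I^*(\lambda\theta)$.

Let $B_t$ be the sum of $\theta(j)$ over the jumps $m\to j$ up to time $t$. Then $B_{\tau_n}=\Sigma\theta(m)-\theta(n)$. Lemma 7 and the martingale variance formula give $B_{\tau_n}\overset1\sim G_n$.

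Let $J_t$ be the number of non-singleton blocks, and let $\Gamma_t=J_t\theta(N_t)$. Then $\Gamma_0=\Gamma_{\tau_n}=0$. At a jump $m\to j$, the number $J'$ of non-singleton blocks among the $k$ merging blocks is hypergeometric. The process $\Gamma-B$ jumps by
$$\xi=(J-J')\theta(j)-J\theta(m).$$
Its drift is $-J\chi(m)$, where
$$m\chi(m)=\lambda(m)\theta(m)+Q_m\big(p(m)-p(j)\big),\qquad p(i)=(i-1)\theta(i).$$
By Lemma 5(a), $p$ is nondecreasing, so $\chi>0$. By (10), regularity and $\lambda\le\mu$,
$$p(m)-p(j)=(m-j)\theta(m)\Big(1-\frac{\lambda(m)}{\mu(m)}\Big)+O\Big(\frac{\theta(m)(m-j)^2}m\Big).$$
For $j\le m/2$ this needs only $0\le p(j)\le p(m)$. Applying $Q_m$ gives $\chi=1+O(\theta)$, and in particular $\inf\chi>0$.

The process $M_t=\Gamma_t-B_t+\int_0^tJ_u\chi(N_u)\,du$, stopped at $\tau_n$, is a martingale. So $E\int_0^{\tau_n} J\chi(N)\,du=EB_{\tau_n}\sim G_n$, and $EL_n^{\rm int}=O(G_n)$. Each fixed state contributes a bounded mean and $\theta\to0$, so
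$$E\int_0^{\tau_n}J_u\theta(N_u)\,du=o(G_n). \tag{11}$$
Therefore $L_n^{\rm int}=B_{\tau_n}+M_{\tau_n}+o_{L^1}(G_n)$ and $EL_n^{\rm int}\sim G_n$. It remains to show that $M_{\tau_n}=o_P(G_n)$.

Jumps with $j\le m/2$ have bounded total rate and satisfy $E|\xi|\le Jp(j)/m+J\theta(m)\le2J\theta(m)$. By (11), their compensated sum is $o_{L^1}(G_n)$.

For $j>m/2$ we have $|\xi|\le C\theta(m)(J'+Jk/m)$ and $EJ'^2\le Jk/m+(Jk/m)^2$. The compensated sum of these jumps thus has predictable quadratic variation at most
$$C\int_0^{\tau_n}\theta(N)^2\big(Jh(N)+J^2\big)\,du\le C\big(1+\sup_t\Gamma_t\big)\int_0^{\tau_n}J\theta(N)\,du .$$
Optional stopping gives $P(\sup\Gamma\ge a)\le EB_{\tau_n}/a$. By (11), the quadratic variation is $o_P(G_n^2)$, so this sum is $o_P(G_n)$.

Hence $L_n^{\rm int}/G_n\to1$ in probability. Convergence of the means upgrades this to $L^1$.

**Sharpness.** Let $\Lambda_0$ on $[1/2,1]$ violate (L). We choose $y_l\in(0,2^{-l})$ inductively and put $\Lambda_i=\Lambda_0+\sum_{l=1}^iy_l\delta_{y_l}$.

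For $\Lambda_i$, both $\lambda$ and $h$ have finite positive limits. So the sums $\sum_{m\le n}\lambda/\mu$ and $\sum_{m\le n}1/\mu$, and by (10) also $G_n$, are of order $\log n$. On the other hand, [14, Theorem 1] gives $\tau_n=o_P(\log n)$ whenever $\int x^{-2}|\log(1-x)|\Lambda(dx)=\infty$, which holds for $\Lambda_i$. Since $\lambda$ is bounded, $X_n=o_P(\log n)$. Each collision creates at most one internal branch, whose conditional mean length is at most $1/\lambda(2)$. So $L_n^{\rm int}=o_P(\log n)$ as well.

Choose $n_i>n_{i-1}$ such that, for $\Lambda_i$, all three sums exceed $i$, and all three ratios are below $1/i$ with probability greater than $1-1/i$. For fixed $n_i$, the sums and the law of the coalescent depend continuously on Λ in total variation. If all later $y_l$ are small enough, the same bounds hold up to a factor 2 for $\Lambda=\lim\Lambda_i$. Each new atom contributes 1 to $\int x^{-1}\Lambda(dx)$, so (D) holds. ∎

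## 7. Proof of Theorem 3

Put $a=f/\mu$. The sequence $b_n=nx_na(n)$ is regularly varying with index $\rho+1/\alpha>0$. For counts, $F(n)=O(n)=o(b_n^2)$, so the compensated $w$-terms are negligible. Regularity (for $j\ge m/2$) and Karamata's theorem [2] (for $j<m/2$) give
$$\eta\le C(m-j)a(m),\qquad|\eta-(m-j)a(m)|\le Ca(m)(m-j)^2/m. \tag{12}$$

**The limit under (L).** For $2\le l\le m$, the rate of collisions of at least $l$ blocks is $E\bar\nu(U)$, where $U$ has the Beta$(l,m-l+1)$ law. The variables $mU/l$ have uniformly bounded negative moments of each order below 2, and tend to 1 in probability as $l\to\infty$.

Let $R(x)=1+\bar\nu(x)$ for $x\le1$ and $R(x)=x^{-\alpha}$ for $x>1$. Potter's bounds [2, Theorem 1.5.6] give $R(ux)/R(x)\le C_\varepsilon\max(u^{-\alpha-\varepsilon},u^{-\alpha+\varepsilon})$ for all $u,x>0$. Consequently
$$Q_m(m-j>xm)\le CR(x)\quad\text{for all }x>0,$$
and $Q_m(m-j>xm)\sim R(x)$ when $x\to0$ and $xm\to\infty$.

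Place mass $q_{m,j}/\mu(m)$ at the point $(t,y)=(m/n,(m-j)/(nx_n))$. By the last asymptotics and the choice of $x_n$, these measures converge vaguely on $(0,1]\times(0,\infty)$ to $dt\,\alpha y^{-1-\alpha}dy$. On compact sets, $\eta/b_n=yt^\rho+o(1)$ uniformly.

By (12) and Potter's bounds, for small $\varepsilon$, all $u>0$ and all $t=m/n\le1$,
$$\frac n{\mu(m)}\,Q_m(\eta>ub_n)\le C_\varepsilon\,t^{\alpha\rho-C\varepsilon}\max(u^{-\alpha-\varepsilon},u^{-\alpha+\varepsilon}). \tag{13}$$
Choose $\varepsilon$ so that $\alpha\rho-C\varepsilon>-1$ and $\alpha+\varepsilon<2$, and also $\alpha-\varepsilon>1$ if $\alpha>1$. Then (13) makes three quantities uniformly negligible: the contribution of small $t$, the variance of small jumps, and the mass of large jumps. So (c) holds, and the variables $\hat Y_n$ converge jointly to the integrals $-\int_0^1t^\rho d\mathcal S_t$, up to additive constants. Theorem 1 transfers this to $Z_n$.

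**The centring for $\alpha>1$.** By (1),
$$Z_n-F(n)=\mathcal M(w-\eta)+I(f-Q\eta)+O_P(1).$$
By (12) and Lemma 5(b), $|f-Q\eta|\le Cf/h$. For small $\varepsilon>0$,
$$I^*(f/h)=O\big(n^{(\rho+2-\alpha)^++\varepsilon}\big)=o(b_n), \tag{14}$$
because $2-\alpha<1/\alpha$. Thus $Z_n-F(n)=\mathcal M(w-\eta)+o_P(b_n)$.

Truncating $\eta/b_n$ at $K$ changes both $\mathcal M(w-\eta)/b_n$ and $(Y_n-EY_n)/b_n$ by $O(K^{1-\alpha+\varepsilon})$ in $L^1$. This follows from (13) and Lemma 7(a), since the majorant in (13) is regular in $m$. By Proposition 9 with $\gamma=\gamma_0$, the two have the same joint limit, namely the mean-zero stable integrals.

**Removing (L).** Let $\Lambda'$ be the restriction of Λ to $[0,1/2]$. In the Poisson construction [17], the two coalescents agree until an exponential time of finite rate $\bar\nu(1/2)$. Also $|\mu-\mu'|\le Cm$, and $|f-f'|\le C$ for counts. So the same $x_n$ and $b_n$ serve for both.

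If $\alpha>1$, let $n'=\lceil\log n\rceil$. If $\alpha=1$, let $n'=\lceil nx_n^p\rceil$, with $p$ so large that $p(1+\rho)>1$ for each functional. In both cases
$$F(n')=o(b_n),\qquad\sum_{m=n'}^n\frac1{\mu(m)}\to0 .$$
For $\alpha>1$ this is immediate. For $\alpha=1$ it follows from Potter's bounds, since $b_n\asymp x_nF(n)$, $x_n=h(n)^{-1+o(1)}$, and eventually $h(n')\ge h(n)^{1/2}$.

Lemma 7(a) holds for every Λ. It shows that both chains reach $\{1,\dots,n'\}$ in time $o_P(1)$, and that afterwards each functional gains $O_P(F(n'))$. Hence $Z_n-Z_n'=o_P(b_n)$. For $\alpha>1$ we also have $|F(n)-F'(n)|\le CI^*(f/h)+C=o(b_n)$, by (14). ∎

## 8. Proof of Theorem 4

The hypothesis gives (L) and $\int_0^\infty y\pi(y)dy<\infty$. Hence
$$\varepsilon_K:=\int_0^\infty\sup_mQ_m\big(D\mathbf 1\{D>y\vee K\}\big)\,dy\to0\qquad(K\to\infty),$$
and $Q_m(D^2\mathbf 1_{D>K})\le\varepsilon_K$. In particular $Q_mD^2$ is bounded.

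Take $f=1$, and put $u(m)=(m-1)/\mu(m)$, which is nonincreasing by Lemma 5(a). Set $u[y]=u(2)$ for $y\le0$. Then
$$\eta=\int_0^Du[s(m)-y]\,dy,\qquad v_n=\int_0^{s(n)}u[y]^3dy .$$
Since $1/\mu(m)=u(m)\Delta s(m)$, monotonicity gives
$$\sum_{m=2}^n\frac{u[s(m)-y]^2}{\mu(m)}\le v_n+Cy.$$
The bound improves to $v_n+C$ if the sum is restricted to $s(m)>y$. By Cauchy–Schwarz, $\eta^2\le D\int_0^Du[s(m)-y]^2dy$, and so
$$I^*\big(Q(\eta^2\mathbf 1_{D>K})\big)\le\varepsilon_K(v_n+C). \tag{15}$$
We also have
$$\eta\ge u(m)D\ \text{ always},\qquad \eta\le u[s(m)-K]\,D\ \text{ on }\{D\le K\}. \tag{16}$$
Finally, let $b\to\infty$ with $\mathcal V_n(b)=O(1)$. Then $H-H_b=Q(D-bH)^+=o(1/(bH))$ uniformly in $m$. Consequently
$$0\le c_n(b)-a_n=o(v_n/b). \tag{17}$$

Suppose $v_n$ is bounded. By (15) and (16), $I^*(Q\eta^2)=O(1)$, so $\hat Y_n\to0$ for every $b_n\to\infty$. By Theorem 1 and (17), $(\tau_n-a_n)/b_n\to0$ in probability for every such sequence. This is tightness.

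Suppose $v_n\to\infty$. Then $\Lambda\{0\}=0$, since otherwise $\mu(m)\asymp m^2$. By (3), the binomial law of large numbers and the tail bound $\varepsilon_K$, we have $Q_mD^2\to\sigma^2$. Now (15) and (16) give $I^*(Q\eta^2)\sim\sigma^2v_n$. Since $\eta\le u(2)D$, (15) also gives the Lindeberg condition. With $b_n=\sigma\sqrt{v_n}$, the variables $\hat Y_n$ therefore converge to the standard normal law. Theorem 1 and (17) complete the proof. ∎
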